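\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}_\alpha}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\capa}{{\rm Cap}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A necessary and sufficient condition for solving\\[1mm]
semilinear fractional equations with\\[2mm]
measures concentrated on the boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and let $\alpha\in(0,1)$. We determine all signed measures $\nu$ on $\partial\Omega$ for which
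$$(-\Delta)^\alpha u+g(u)=k\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}\ \ {\rm in}\ \bar\Omega,\qquad u=0\ \ {\rm in}\ \bar\Omega^c$$
has a weak solution. Here $k>0$ and $g$ is any continuous nondecreasing function: no growth, convexity or doubling condition is imposed. For $\nu\ge0$ and $g(0)=0$, a solution exists if and only if
$$\int_0^1\Gamma\Big(\frac{\nu(B_r(z))}{r^{N-\alpha}}\Big)r^{2\alpha-1}dr<\infty\quad\mbox{for $\nu$-a.e. }z,$$
where $\Gamma(t)=\int_1^{\max\{t,1\}}g(s)s^{-2}ds$. Solvability never depends on $k$, in contrast with the case of the Laplacian.

We then show that the solution takes its datum pointwise, and we compute the reduced measure of an arbitrary $\nu$. Finally, for $g(s)=|s|^{p-1}s$ with $\frac{N+\alpha}{N-\alpha}\le p<\frac{1+\alpha}{1-\alpha}$, the admissible measures are exactly those vanishing on the null sets of the Bessel capacity $C_{\frac{1+\alpha}p-1+\alpha,\,p'}$ of $\partial\Omega$.
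\end{abstract}

\section{Introduction}

\subsection{Motivation}

The study of the problem
\begin{equation}\label{local}
-\Delta u+g(u)=0\ \ {\rm in}\ \Omega,\qquad u=\nu\ \ {\rm on}\ \partial\Omega,
\end{equation}
with a measure $\nu$ goes back to Gmira and V\'eron \cite{GV}. They solved it for every $\nu$ when $g$ is subcritical. For larger $g$ only some measures, called \emph{good}, give a solution. When $g(s)=|s|^{p-1}s$, these are the measures that vanish on the null sets of the Bessel capacity $C_{2/p,p'}$, by the work of Le Gall \cite{LG}, Dynkin and Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV}. Ancona and Marcus \cite{AM} described the nonnegative good measures by a capacity when $g$ is convex, satisfies a bound of Keller--Osserman type, and satisfies the $\Delta_2$ condition $g(2s)\le Cg(s)$. Some restriction is needed: they point out that for $g=\sinh$ the sum of two good measures need not be good. For general $g$, Brezis, Marcus and Ponce \cite{BMP,BP} attach to $\nu$ a \emph{reduced measure}, defined through the limit of truncated problems.

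Chen and Hajaiej \cite{CH} introduced the fractional counterpart
\begin{equation}\label{eq}
\begin{array}{rll}
(-\Delta)^\alpha u+g(u)&=k\dfrac{\partial^\alpha\nu}{\partial\vec n^\alpha}\quad&{\rm in}\ \bar\Omega,\\[3mm]
u&=0&{\rm in}\ \bar\Omega^c.
\end{array}
\end{equation}
Their main theorem gives a unique weak solution for every $\nu$ if $g$ is continuous and nondecreasing, $g(0)\ge0$, and
\begin{equation}\label{sub}
\int_1^\infty[g(s)-g(-s)]\,s^{-1-\frac{N+\alpha}{N-\alpha}}ds<\infty .
\end{equation}
They also treat nonexistence for a Dirac mass in a ball at the critical power.

Later work has gone in three directions. First, Nguyen and V\'eron \cite{NV} developed a boundary trace theory for $\alpha>\frac12$ and analysed Dirac data. Second, for continuous boundary densities a second critical exponent $\frac{1+\alpha}{1-\alpha}$ appears; see Abatangelo \cite{Ab}, Ben Chrouda and Ben Fredj \cite{BB}, and, for more general operators, Bio\v ci\'c, Vondra\v cek and Wagner \cite{BVW}. Third, existence is known when $g(H)$ has a finite Green potential, where $H$ solves the linear problem; see Bogdan, Jarohs and Kania \cite{BJK}, Klimsiak and Rozkosz \cite{KR}, and \cite{BVW}. This condition is sufficient but not necessary.

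The closest result to ours is due to Bogdan and Hansen \cite{BH}, who work in general balayage spaces. For $\nu\ge0$ and $g(0)=0$ their criterion reads as follows. A solution exists if and only if, for each $\theta\in(0,1)$, there is a set $A\subset\Omega$ that is thin relative to $H$ and such that $1_{\Omega\setminus A}\,g(\theta H)$ has a finite Green potential. This leaves the task of deciding, for a given $\nu$, whether such sets exist.

For measures inside $\Omega$ and power nonlinearities, Chen and V\'eron \cite{CV} gave a characterization by Bessel capacities. We know of no such result for the boundary problem (\ref{eq}), even for powers. Our aim is an explicit criterion in terms of the masses $\nu_\pm(B_r(z))$, valid for every continuous nondecreasing $g$ and every signed $\nu$.

\subsection{Statement of the problem and main results}

Throughout, $\alpha\in(0,1)$, $N\ge2$, and $\Omega\subset\R^N$ is a bounded $C^2$ domain with inward unit normal $\vec n_z$. We write $\rho(x)={\rm dist}(x,\partial\Omega)$ and $L^1_\alpha=L^1(\Omega,\rho^\alpha dx)$. Balls are open, and $a^\pm=\max\{\pm a,0\}$. The space of bounded Radon measures on $\partial\Omega$ is $\M$, its positive cone is $\M_+$, and $\nu=\nu_+-\nu_-$ is the Jordan decomposition. We set
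$$(-\Delta)^\alpha_\varepsilon\xi(x)=\int_{|y-x|>\varepsilon}\frac{\xi(x)-\xi(y)}{|x-y|^{N+2\alpha}}dy,\qquad(-\Delta)^\alpha\xi=\lim_{\varepsilon\to0^+}(-\Delta)^\alpha_\varepsilon\xi .$$
As in \cite{CV,CH}, $\X$ consists of the functions $\xi\in C(\R^N)$ supported in $\bar\Omega$ such that $(-\Delta)^\alpha\xi$ exists and is bounded in $\Omega$, and the functions $|(-\Delta)^\alpha_\varepsilon\xi|$ have a common majorant in $L^1_\alpha$ for small $\varepsilon$. For such $\xi$, put $\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}(z)=\lim_{t\to0^+}t^{-\alpha}\xi(z+t\vec n_z)$.

\begin{definition}[\cite{CH}]
A weak solution of (\ref{eq}) is a function $u\in L^1(\Omega)$ with $g(u)\in L^1_\alpha$ such that
$$\int_\Omega[u(-\Delta)^\alpha\xi+g(u)\xi]\,dx=k\int_{\partial\Omega}\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}\,d\nu,\qquad\forall\xi\in\X .$$
\end{definition}

Let $G$ and $\G$ be the Green kernel and the Green operator of $(-\Delta)^\alpha$ in $\Omega$, and let $\eta=\G[1]$. We denote by $\K[\nu]$ the solution of (\ref{eq}) with $g=0$ and $k=1$. In \cite{CH} it is written $\G_\alpha[\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}]$.

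Let $h:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $h(0)=0$. For $\mu\in\M_+$ and $z\in\partial\Omega$, define the potential
\begin{equation}\label{W}
W_h[\mu](z)=\int_0^1\Gamma_h\Big(\frac{\mu(B_r(z))}{r^{N-\alpha}}\Big)r^{2\alpha-1}dr,\qquad\Gamma_h(t)=\int_1^{\max\{t,1\}}\frac{h(s)}{s^2}ds .
\end{equation}
It is lower semicontinuous in $z$ and nondecreasing in $\mu$. Following \cite{AM}, define an energy and, for Borel sets $E\subset\partial\Omega$, a capacity:
$$\E_h(\mu)=\int_\Omega h(\K[\mu])\rho^\alpha dx,\qquad\capa_h(E)=\sup\{\mu(E):\mu\in\M_+,\ \E_h(\mu)\le1\}.$$
We shall use these notions with
$$h_+(s)=g(s)-g(0),\qquad h_-(s)=g(0)-g(-s),\qquad s\ge0 .$$

\begin{theorem}\label{T1}
Let $g:\R\to\R$ be continuous and nondecreasing, and let $\nu\in\M$. The following are equivalent:

$(a)$ problem (\ref{eq}) has a weak solution for some $k>0$;

$(b)$ problem (\ref{eq}) has a weak solution for every $k>0$;

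$(c)$ $W_{h_+}[\nu_+]<\infty$ $\nu_+$-a.e.\ and $W_{h_-}[\nu_-]<\infty$ $\nu_-$-a.e.;

$(d)$ $\nu_+$ vanishes on the $\capa_{h_+}$-null sets and $\nu_-$ vanishes on the $\capa_{h_-}$-null sets.

\noindent The solution is unique, is nondecreasing with respect to $\nu$, and satisfies
\begin{equation}\label{bounds}
-k\K[\nu_-]-g(0)^+\eta\le u\le k\K[\nu_+]+g(0)^-\eta\quad{\rm in}\ \Omega .
\end{equation}
\end{theorem}

We call $\nu$ \emph{good} if these conditions hold. Three comments are in order.

$(i)$ Under (\ref{sub}) the potentials in $(c)$ are bounded for every $\nu$, so the existence theorem of \cite{CH} is a special case. By (\ref{bounds}), $u$ is locally bounded, hence continuous in $\Omega$, and it tends to $0$ at each point of $\partial\Omega\setminus{\rm supp}\,\nu$. If $g$ is locally H\"older continuous, the interior estimates of \cite{RS} make it a classical solution in $\Omega$.

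$(ii)$ By $(d)$, the good measures form a convex cone for every $g$, and a vector space when $g$ is odd. As recalled above, this is false for (\ref{local}).

$(iii)$ The reason for this difference is that, when $\alpha<1$, the distribution function of $\K[\mu]$ with respect to $\rho^\alpha dx$ is doubling for \emph{every} $\mu\in\M_+$ (Proposition \ref{wolff}). This fact takes the place of a $\Delta_2$ condition on $g$.

\medskip
The second theorem describes how the datum is attained, and what happens when it is not good. Let $g_n=\max\{-n,\min\{g,n\}\}$ for integers $n>|g(0)|$.

\begin{theorem}\label{T2}
Let $g$ be continuous and nondecreasing, $k>0$ and $\nu\in\M$.

$(i)$ If $\nu$ is good, the solution $u$ of (\ref{eq}) satisfies
$$\lim_{t\to0^+}\frac{u(z+t\vec n_z)}{\K[\nu](z+t\vec n_z)}=k\qquad\mbox{for $|\nu|$-a.e. }z\in\partial\Omega .$$

$(ii)$ For arbitrary $\nu$, the solutions of (\ref{eq}) with $g_n$ in place of $g$ converge in $L^1(\Omega)$ to the solution of (\ref{eq}) with $\nu$ replaced by
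\begin{equation}\label{red}
\nu^*=1_{\{W_{h_+}[\nu_+]<\infty\}}\,\nu_+-1_{\{W_{h_-}[\nu_-]<\infty\}}\,\nu_- .
\end{equation}
If $\nu\ge0$, then $\nu^*$ is the largest good measure below $\nu$.
\end{theorem}

Part $(i)$ appears in \cite{CH} for a Dirac mass under (\ref{sub}). Part $(ii)$ is a formula for the reduced measure in the sense of \cite{BMP,BP}.

Finally we turn the criterion into sharp thresholds. For $d\in[0,N-1]$ set
$$p_d=1+\frac{2\alpha}{N-\alpha-d},\qquad I_d(h)=\int_1^\infty h(s)s^{-1-p_d}ds,$$
so that $p_0=\frac{N+\alpha}{N-\alpha}$ and $p_{N-1}=\frac{1+\alpha}{1-\alpha}$. A compact set $\Sigma\subset\partial\Omega$ is \emph{$d$-regular} if it carries a measure $\omega$ with $\omega(B_r(z))$ comparable to $r^d$ for $z\in\Sigma$ and $0<r\le1$. Null sets of Bessel capacities on $\partial\Omega$ are defined from those of $\R^{N-1}$ through local charts.

\begin{theorem}\label{T3}
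Let $g$ be continuous and nondecreasing.

$(i)$ If $I_d(h_+)<\infty$, every $\mu\in\M_+$ that is absolutely continuous with respect to the Hausdorff measure $\mathcal H^d$ is good. If $I_d(h_+)=\infty$, then $\nu_+(\Sigma)=0$ for every good $\nu$ and every $d$-regular set $\Sigma$.

$(ii)$ All measures are good if and only if (\ref{sub}) holds. A nonzero good measure $\mu\ge0$ exists if and only if $I_{N-1}(h_+)<\infty$.

$(iii)$ Let $g(s)=|s|^{p-1}s$. If $0<p<p_0$, all measures are good. If $p\ge p_{N-1}$, only $\nu=0$ is good. If $p_0\le p<p_{N-1}$, then $\nu$ is good if and only if $|\nu|$ vanishes on the null sets of $C_{\gamma,p'}$, where
$$\gamma=\frac{1+\alpha}p-(1-\alpha),\qquad p'=\frac p{p-1}.$$
\end{theorem}

The cases of Dirac masses and of continuous densities overlap with \cite{CH,NV} and with \cite{Ab,BB,BVW}, respectively.

Section 2 collects the linear theory. Section 3 contains the key covering argument and its consequences for $W_h$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

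\section{Potentials of measures concentrated on the boundary}

Constants $c,C,c_i$ are positive and depend only on $N,\alpha,\Omega$ unless otherwise stated, and $\asymp$ denotes a two-sided estimate with such constants. By \cite{CS,Ku},
\begin{equation}\label{green}
G(x,y)\asymp\min\big\{|x-y|^{2\alpha-N},\ \rho(x)^\alpha\rho(y)^\alpha|x-y|^{-N}\big\},
\end{equation}
and $\eta\asymp\rho^\alpha$. By \cite[Theorem 1.2]{RS}, $\G[\psi]/\rho^\alpha$ extends continuously to $\bar\Omega$ whenever $\psi$ is bounded. Applying this to $G(x,\cdot)$ multiplied by a cut-off function that vanishes near $x$, we see that
$$K(x,y):=G(x,y)\rho(y)^{-\alpha}$$
extends continuously to $y\in\bar\Omega\setminus\{x\}$; see also \cite{Ab}. From (\ref{green}), for $y\in\bar\Omega$ and $z\in\partial\Omega$,
\begin{equation}\label{K}
K(x,y)\le C\min\Big\{\frac1{|x-y|^{N-\alpha}},\frac{\rho(x)^\alpha}{|x-y|^N}\Big\},\qquad K(x,z)\asymp\frac{\rho(x)^\alpha}{|x-z|^N}.
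\end{equation}
For a bounded measure $\tau$ on $\bar\Omega$ put $\K[\tau](x)=\int K(x,y)\,d\tau(y)$. In particular $\G[f]=\K[f\rho^\alpha dx]$. The next lemma, which is standard (compare \cite{Ab,NV}), shows that this agrees with the notation of the introduction.

\begin{lemma}\label{lin}
$(i)$ If $\tau_n\to\tau$ in the duality with $C(\bar\Omega)$, then $\K[\tau_n]\to\K[\tau]$ in $L^1(\Omega)$. In particular, $\G:L^1_\alpha\to L^1(\Omega)$ is compact.

$(ii)$ A function $u\in L^1(\Omega)$ with $g(u)\in L^1_\alpha$ is a weak solution of (\ref{eq}) if and only if
\begin{equation}\label{int}
u+\G[g(u)]=k\K[\nu]\quad\mbox{a.e. in }\Omega .
\end{equation}
\end{lemma}
\pf By (\ref{K}) the functions $K(\cdot,y)$ are uniformly integrable. Hence $y\mapsto K(\cdot,y)$ is continuous from $\bar\Omega$ to $L^1(\Omega)$. This map is therefore a uniform limit of finite sums $\sum\phi_i(y)K(\cdot,y_i)$ with $\phi_i\in C(\bar\Omega)$, which gives $(i)$.

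Every $\xi\in\X$ equals $\G[\psi]$ with $\psi=(-\Delta)^\alpha\xi$ bounded. Indeed, the difference is continuous, is $\alpha$-harmonic in $\Omega$ in the sense of distributions, and vanishes outside $\Omega$. Conversely, $\G[\psi]\in\X$ for $\psi\in C^\infty(\bar\Omega)$, since the estimates of \cite{RS} give $|(-\Delta)^\alpha_\varepsilon\G[\psi]|\le C_\psi\rho^{-\alpha}$; see also \cite[Section 2]{CV}. The continuous function $y\mapsto\int K(x,y)\psi(x)dx$ equals $\xi/\rho^\alpha$ in $\Omega$, and hence equals $\frac{\partial^\alpha\xi}{\partial\vec n^\alpha}$ on $\partial\Omega$. By Fubini's theorem, the weak formulation is thus
$$\int_\Omega\big(u+\G[g(u)]-k\K[\nu]\big)\psi\,dx=0 .$$
This proves $(ii)$.\eop

Write $w(A)=\int_A\rho^\alpha dx$ for $A\subset\Omega$. Fix $r_0\in(0,\frac13)$ so small that, for $z\in\partial\Omega$ and $0<r\le r_0$, the ball
$$D_r(z):=B_{r/4}\big(z+\tfrac r2\vec n_z\big)$$
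lies in $\Omega\cap B_r(z)$ and $\frac r4\le\rho\le r$ on it. Then $w(D_r(z))\asymp r^{N+\alpha}$. Also $w(\Omega\cap B_r(z))\le Cr^{N+\alpha}$ for all $r>0$.

We need Kato's inequality in the presence of a boundary measure.

\begin{lemma}\label{kato}
Let $f\in L^1_\alpha$, $\sigma\in\M$ and $v=\G[f]+\K[\sigma]$. Then
$$\int_\Omega v^+dx+\int_{\{v>0\}}f^-\eta\,dx\le\int_{\{v\ge0\}}f^+\eta\,dx+C\|\sigma_+\| .$$
\end{lemma}
\pf For $\sigma=0$, \cite[Proposition 2.4]{CV} with the test function $\eta$ states that $\int v^+dx\le\int_{\{v>0\}}f\eta\,dx$. In general, put
$$\varphi_{r,\pm}(y)=\rho(y)^{-\alpha}\int_{\partial\Omega}\frac{1_{D_r(z)}(y)}{|D_r(z)|}\,d\sigma_\pm(z).$$
The measures $\varphi_{r,\pm}\rho^\alpha dx$ have mass $\|\sigma_\pm\|$ and converge weakly to $\sigma_\pm$ as $r\to0$. By Lemma \ref{lin}, $v_r=\G[f+\varphi_{r,+}-\varphi_{r,-}]$ tends to $v$ in $L^1(\Omega)$, and a.e.\ along a sequence. The case $\sigma=0$ yields
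$$\int_\Omega v_r^+dx+\int_{\{v_r>0\}}f^-\eta\,dx\le\int_{\{v_r>0\}}f^+\eta\,dx+C\|\sigma_+\| .$$
Along that sequence, $1_{\{v>0\}}\le\liminf1_{\{v_r>0\}}$ and $\limsup1_{\{v_r>0\}}\le1_{\{v\ge0\}}$ a.e. Fatou's lemma gives the conclusion.\eop

For a bounded measure $\tau\ge0$ on $\bar\Omega$ and $z\in\partial\Omega$, set
\begin{equation}\label{Phi}
\Phi_\tau(z,r)=\int_{\bar\Omega}\frac{r^\alpha\,d\tau(y)}{(r+|y-z|)^N},\qquad\mbox{so that}\quad\Phi_\tau(z,r)\ge\frac{\tau(B_r(z))}{2^Nr^{N-\alpha}} .
\end{equation}
The next lemma is an elementary form of the relative Fatou theorem \cite{Do}.

\begin{lemma}\label{fatou}
Let $\mu\in\M_+$ and let $\tau\ge0$ be a bounded measure on $\bar\Omega$.

$(i)$ For $z\in\partial\Omega$ and $0<r\le r_0$,
\begin{equation}\label{harn}
c_1\Phi_\mu(z,r)\le\K[\mu]\le c_2\Phi_\mu(z,r)\quad{\rm in}\ D_r(z),
\end{equation}
\begin{equation}\label{avg}
\frac1{|D_r(z)|}\int_{D_r(z)}\K[\tau]\,dx\le c_2\Phi_\tau(z,r).
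\end{equation}

$(ii)$ If $\tau\perp\mu$, then $r^\alpha+\Phi_\tau(z,r)=o(\Phi_\mu(z,r))$ as $r\to0$, for $\mu$-a.e.\ $z$.
\end{lemma}
\pf $(i)$ For $x\in D_r(z)$ and $y\in\partial\Omega$ we have $|x-y|\asymp r+|y-z|$, so (\ref{harn}) follows from (\ref{K}). For $y\in\bar\Omega$, the mean of $K(\cdot,y)$ over $D_r(z)$ is at most $Cr^\alpha(r+|y-z|)^{-N}$. To see this, use the bound $C|x-y|^{\alpha-N}$ if $|y-z|<2r$, and the bound $C\rho(x)^\alpha|x-y|^{-N}$ otherwise. Integrating in $y$ gives (\ref{avg}).

$(ii)$ Both $\tau$ and Lebesgue measure are singular with respect to $\mu$. By the differentiation theorem for Radon measures \cite[Chapter 2]{Ma}, for $\mu$-a.e.\ $z$,
$$s^N+\tau(B_s(z))=o(\mu(B_s(z)))\quad{\rm as}\ s\to0 .$$
Fix such a $z$. Then $r^\alpha=o(\Phi_\mu(z,r))$ by (\ref{Phi}). Given $\varepsilon>0$, choose $\delta>0$ with $\tau(B_s(z))\le\varepsilon\mu(B_s(z))$ for $s<\delta$. Then
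$$\Phi_\tau(z,r)=Nr^\alpha\int_0^\infty\frac{\tau(B_s(z))}{(r+s)^{N+1}}ds\le\varepsilon\Phi_\mu(z,r)+r^\alpha\delta^{-N}\|\tau\| ,$$
and $(ii)$ follows.\eop

\section{Energy and capacity}

In this section $h$ is any continuous nondecreasing function on $[0,\infty)$ with $h(0)=0$. We compare $\E_h(\mu)$ with $\int W_h[\mu]\,d\mu$. For powers this is an inequality of the type proved by Hedberg and Wolff \cite{HW}. As in Muckenhoupt and Wheeden \cite{MW}, we work with level sets. For $\mu\in\M_+$ and $\lambda>0$ let
$$m(\lambda)=w(\{\K[\mu]>\lambda\}),\qquad
\ell(\lambda)=\int_{\partial\Omega}\int_0^11_{\{\mu(B_r(z))>\lambda r^{N-\alpha}\}}\,r^{2\alpha-1}dr\,d\mu(z).$$
Both functions are bounded and nonincreasing.

\begin{lemma}\label{cover}
Let $\mu\in\M_+$ be concentrated on a Borel set $F$, and let $\lambda>\|\mu\|r_0^{\alpha-N}$. There is an at most countable family of points $z_i\in F$ and radii $0<r_i\le(\|\mu\|/\lambda)^{1/(N-\alpha)}$ such that the balls $B_{2r_i}(z_i)$ are disjoint and
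\begin{equation}\label{heavy}
\mu(B_{r_i}(z_i))\ge\lambda r_i^{N-\alpha}.
\end{equation}
Moreover, for a constant $c_3\ge1$, the sum $S(\lambda)=\sum_ir_i^{N+\alpha}$ satisfies
\begin{align}
m(c_3\lambda)&\le CS(\lambda),\label{c1}\\
S(\lambda)&\le C_A\,m(A\lambda)\quad\mbox{for every }A\ge1,\label{c2}\\
c\,\ell(\lambda)&\le\lambda S(\lambda)\le C\ell(3^{\alpha-N}\lambda).\label{c3}
\end{align}
\end{lemma}
\pf For $z\in F$ let
$$R(z)=\sup\{r>0:\mu(B_r(z))>\lambda r^{N-\alpha}\},\qquad\sup\emptyset=0 .$$
Then $R(z)\le(\|\mu\|/\lambda)^{1/(N-\alpha)}\le r_0$. If $R(z)>0$, then $\mu(B_{R(z)}(z))\ge\lambda R(z)^{N-\alpha}$, while
\begin{equation}\label{light}
\mu(B_s(z))\le\lambda s^{N-\alpha}\quad{\rm for}\ s>R(z).
\end{equation}
Apply Vitali's covering lemma to the balls $B_{2R(z)}(z)$ with $R(z)>0$. We obtain disjoint balls $B_{2r_i}(z_i)$, $r_i=R(z_i)$, such that each $z\in F$ with $R(z)>0$ has an index $i$ with
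\begin{equation}\label{vit}
R(z)\le2r_i,\qquad z\in B_{6r_i}(z_i),\qquad B_{R(z)}(z)\subset B_{8r_i}(z_i).
\end{equation}

{\it Proof of (\ref{c1}).} Let $x\in\Omega$ lie in none of the balls $B_{8r_i}(z_i)$. We claim that $\mu(B_s(x))\le\lambda(2s)^{N-\alpha}$ for all $s>0$. If this failed for some $s$, we could pick $z\in F\cap B_s(x)$. Since $B_s(x)\subset B_{2s}(z)$, we would have $R(z)\ge2s$, so $x\in B_{R(z)}(z)$, contradicting (\ref{vit}). By the claim and (\ref{K}),
$$\K[\mu](x)\le C\rho(x)^\alpha\int_{\rho(x)}^\infty\frac{\mu(B_s(x))}{s^{N+1}}ds\le C\lambda\rho(x)^\alpha\int_{\rho(x)}^\infty\frac{ds}{s^{1+\alpha}}\le c_3\lambda .$$
Thus the balls $B_{8r_i}(z_i)$ cover $\{\K[\mu]>c_3\lambda\}$, which gives (\ref{c1}).

{\it Proof of (\ref{c2}).} Let $\theta\in(0,1)$. The set $\partial\Omega\cap B_{r_i}(z_i)$ can be covered by at most $C\theta^{1-N}$ balls of radius $\theta r_i$ centred in it. By (\ref{heavy}), one of them, say $B_{\theta r_i}(y_i)$, has $\mu$-measure at least $c\,\theta^{N-1}\lambda r_i^{N-\alpha}$. By (\ref{Phi}) and (\ref{harn}),
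$$\K[\mu]\ge c\,(\theta r_i)^{\alpha-N}\theta^{N-1}\lambda r_i^{N-\alpha}=c\,\theta^{\alpha-1}\lambda\quad{\rm in}\ D_{\theta r_i}(y_i).$$
Because $\alpha<1$, we can fix $\theta=\theta(A)$ with $c\,\theta^{\alpha-1}>A$. The sets $D_{\theta r_i}(y_i)\subset B_{2r_i}(z_i)$ are disjoint, so $m(A\lambda)\ge c\,\theta^{N+\alpha}S(\lambda)$.

{\it Proof of (\ref{c3}).} By (\ref{vit}) and (\ref{light}),
$$\ell(\lambda)\le\frac1{2\alpha}\int_FR(z)^{2\alpha}d\mu(z)\le C\sum_ir_i^{2\alpha}\mu(B_{6r_i}(z_i))\le C\lambda S(\lambda).$$
On the other hand, let $z\in B_{r_i}(z_i)$ and $2r_i<r<3r_i$. Then $B_r(z)\supset B_{r_i}(z_i)$, so $\mu(B_r(z))>3^{\alpha-N}\lambda r^{N-\alpha}$ by (\ref{heavy}). Hence
$$\ell(3^{\alpha-N}\lambda)\ge\sum_i\mu(B_{r_i}(z_i))\int_{2r_i}^{3r_i}r^{2\alpha-1}dr\ge c\lambda S(\lambda).$$
This completes the proof.\eop

\begin{proposition}\label{wolff}
Let $\mu\in\M_+$. For all large $\lambda$,
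\begin{equation}\label{doub}
m(\lambda)\le Cm(2\lambda)\qquad{\rm and}\qquad\ell(\lambda)\asymp\lambda m(\lambda).
\end{equation}
Consequently, for each $k>0$,
$$\E_h(k\mu)<\infty\iff\E_h(\mu)<\infty\iff\int_{\partial\Omega}W_h[\mu]\,d\mu<\infty .$$
\end{proposition}
\pf The doubling inequality follows from (\ref{c1}) and from (\ref{c2}) with $A=2c_3$. Next, (\ref{c3}) and (\ref{c2}) give $\ell(\lambda)\le C\lambda m(\lambda)$. Finally, (\ref{c3}), (\ref{c1}) and doubling give
$$\ell(\lambda)\ge c\lambda S(3^{N-\alpha}\lambda)\ge c\lambda\,m(3^{N-\alpha}c_3\lambda)\ge c\lambda m(\lambda).$$

Put $L(s)=\int_s^\infty\ell(\lambda)\lambda^{-2}d\lambda$. Since $\ell$ is nonincreasing, $\frac{\ell(2s)}{2s}\le L(s)\le\frac{\ell(s)}s$. So $L(s)\asymp m(s)$ for large $s$, by (\ref{doub}). Tonelli's theorem gives
$$\E_h(k\mu)=\int_0^\infty m(s/k)\,dh(s)$$
and
$$\int_{\partial\Omega}W_h[\mu]\,d\mu=\int_1^\infty\frac{h(\lambda)}{\lambda^2}\ell(\lambda)\,d\lambda=\int_0^\infty L(\max\{s,1\})\,dh(s).$$
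The functions $m(s/k)$, $m(s)$ and $L(\max\{s,1\})$ are bounded. They are comparable for large $s$, with constants depending on $k$. The three integrals therefore converge or diverge together.\eop

If $\E_h(\mu)<\infty$, then $\E_h(t\mu)\le1$ for small $t>0$ by dominated convergence. So $\capa_h(E)=0$ if and only if no measure of finite energy charges $E$.

\begin{proposition}\label{cap}
Let $\mu\in\M_+$. Then $\capa_h(\{W_h[\mu]=\infty\})=0$. Moreover, the following are equivalent:

$(1)$ $W_h[\mu]<\infty$ $\mu$-a.e.;

$(2)$ there are increasing Borel sets $F_j$ with $\mu(\partial\Omega\setminus F_j)\to0$ and $\E_h(1_{F_j}\mu)<\infty$;

$(3)$ $\mu$ vanishes on the $\capa_h$-null sets.
\end{proposition}
\pf Let $\omega\in\M_+$ have finite energy. By Proposition \ref{wolff}, so does $j\omega$ for every integer $j\ge1$, and hence $W_h[j\omega]<\infty$ $\omega$-a.e. By the differentiation theorem, for $\omega$-a.e.\ $z$ there is an integer $j$ such that $\mu(B_r(z))\le j\omega(B_r(z))$ for all $r\in(0,1)$. Then $W_h[\mu](z)\le W_h[j\omega](z)$. So $\omega(\{W_h[\mu]=\infty\})=0$, which is the first assertion.

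This also proves $(3)\Rightarrow(1)$, and $(2)\Rightarrow(3)$ is immediate. Assume $(1)$, and put $F_j=\{W_h[\mu]\le j\}$ and $\mu_j=1_{F_j}\mu$. Then $\int W_h[\mu_j]\,d\mu_j\le j\|\mu\|$, and $(2)$ follows from Proposition \ref{wolff}.\eop

\section{Existence and nonexistence for a general absorption}

In Sections 4 and 5, ``the solution with datum $\nu$'' refers to (\ref{eq}) with $k=1$. We often use the symmetry
\begin{equation}\label{sym}
u\mapsto-u,\qquad\nu\mapsto-\nu,\qquad g(s)\mapsto-g(-s),
\end{equation}
which exchanges $h_+$ and $h_-$.

\begin{lemma}\label{comp}
If $u_1,u_2$ are solutions with data $\nu_1,\nu_2$, then
\begin{equation}\label{contr}
\int_\Omega(u_1-u_2)^+dx+\int_\Omega(g(u_1)-g(u_2))^+\rho^\alpha dx\le C\|(\nu_1-\nu_2)_+\|,
\end{equation}
with $C$ independent of $g$. Every weak solution of (\ref{eq}) satisfies (\ref{bounds}).
\end{lemma}
\pf Apply Lemma \ref{kato} with $v=u_1-u_2$ and $f=g(u_2)-g(u_1)$. Here $f^+=0$ on $\{v\ge0\}$ and $f^-=0$ on $\{v\le0\}$, so (\ref{contr}) follows.

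For (\ref{bounds}), consider
$$v=u-k\K[\nu_+]-g(0)^-\eta=\G[f]-k\K[\nu_-],\qquad f=-g(u)-g(0)^- .$$
On $\{v\ge0\}$ we have $u\ge0$, hence $f\le0$. Lemma \ref{kato} gives $v^+=0$. The lower bound follows by (\ref{sym}).\eop

For any $\nu\in\M$, the map $u\mapsto\K[\nu]-\G[g_n(u)]$ is continuous on $L^1(\Omega)$ and has relatively compact range. By Schauder's theorem and Lemma \ref{comp}, the problem with nonlinearity $g_n$ and datum $\nu$ has a unique solution. We denote it by $U_n[\nu]$.

\begin{proposition}\label{suff}
Let $\nu$ satisfy condition $(d)$ of Theorem \ref{T1}, and let $u_n=U_n[\nu]$. Then there is a solution $u$ with datum $\nu$, and
$$u_n\to u\ \ {\rm in}\ L^1(\Omega),\qquad g_n(u_n)\to g(u)\ \ {\rm in}\ L^1_\alpha .$$
\end{proposition}
\pf {\it Step 1. Finite energy.} Suppose that $\E_{h_\pm}(\nu_\pm)<\infty$, and let $b=|g(0)|\sup\eta$. By (\ref{bounds}) and the inequality $h(s+b)\le h(2s)+h(2b)$,
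$$|g_n(u_n)|\le|g(0)|+h_+(2b)+h_-(2b)+h_+(2\K[\nu_+])+h_-(2\K[\nu_-]).$$
The right-hand side lies in $L^1_\alpha$ by Proposition \ref{wolff}. By Lemma \ref{lin}, each subsequence of $(u_n)$ has a further subsequence converging to some $u$ in $L^1(\Omega)$ and a.e. Along it, $g_n(u_n)\to g(u)$ in $L^1_\alpha$ by dominated convergence, so $u$ satisfies (\ref{int}). By uniqueness the whole sequence converges.

{\it Step 2. The general case.} Apply Proposition \ref{cap} to $\nu_+$ and $\nu_-$. We obtain measures $\nu^j$ covered by Step 1 with $\|\nu-\nu^j\|\to0$. By (\ref{contr}), for all $n$,
$$\|u_n-U_n[\nu^j]\|_{L^1(\Omega)}+\|g_n(u_n)-g_n(U_n[\nu^j])\|_{L^1_\alpha}\le C\|\nu-\nu^j\| .$$
Hence $(u_n,g_n(u_n))$ is a Cauchy sequence in $L^1(\Omega)\times L^1_\alpha$. Passing to an a.e.\ convergent subsequence shows that its limit has the form $(u,g(u))$. This $u$ satisfies (\ref{int}).\eop

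We turn to necessity. The starting point, as in \cite{BH}, is that a solution can be much smaller than $\K[\nu_+]$ only on a thin set. Lemma \ref{cover} allows us to remove this exceptional set by restricting the measure.

\begin{proposition}\label{nec}
Let $h$ be as in Section 3, and let $u=\K[\nu]+\G[f]$ with $\nu\in\M$ and $f\in L^1_\alpha$. If $h(u^+)\in L^1_\alpha$, then $\nu_+$ vanishes on the $\capa_h$-null sets.
\end{proposition}
\pf Put $\mu=\nu_+$ and $\tau=\nu_-+|f|\rho^\alpha dx$. Then $\tau\perp\mu$ and $u\ge\K[\mu]-\K[\tau]$. The sets
$$F_j=\{z\in\partial\Omega:\ 4c_2\Phi_\tau(z,r)\le c_1\Phi_\mu(z,r)\ \mbox{ for all }0<r\le r_0/j\}$$
are closed and increasing, and $\mu(\partial\Omega\setminus F_j)\to0$ by Lemma \ref{fatou}$(ii)$. By Proposition \ref{cap}, it suffices to prove that $\mu_j=1_{F_j}\mu$ has finite energy. We may assume $\mu\ne0$.

Let $z\in F_j$ and $r\le r_0/j$. By (\ref{avg}) and Chebyshev's inequality, $\K[\tau]\le\frac{c_1}2\Phi_\mu(z,r)$ on a set $D_r'(z)\subset D_r(z)$ with $|D'_r(z)|\ge\frac12|D_r(z)|$. By (\ref{harn}) and (\ref{Phi}),
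\begin{equation}\label{low}
u\ge\frac{c_1}2\Phi_\mu(z,r)\ge2c_4\frac{\mu(B_r(z))}{r^{N-\alpha}}\quad\mbox{a.e. in }D_r'(z),
\end{equation}
where $c_4=2^{-N-2}c_1$.

Now apply Lemma \ref{cover} to $\mu_j$ and $F_j$, with $\lambda$ so large that all $r_i\le r_0/j$. By (\ref{heavy}) and (\ref{low}), $u>c_4\lambda$ a.e.\ on each of the disjoint sets $D'_{r_i}(z_i)$. Using (\ref{c1}), we get
$$w(\{u>c_4\lambda\})\ge c\sum_ir_i^{N+\alpha}\ge c\,w(\{\K[\mu_j]>c_3\lambda\}).$$
Put $s=c_4\lambda$ and integrate against $dh(s)$ over large $s$. Since $h(u^+)\in L^1_\alpha$, we obtain $\E_h(\frac{c_4}{c_3}\mu_j)<\infty$. By Proposition \ref{wolff}, $\E_h(\mu_j)<\infty$.\eop

\noindent{\bf Proof of Theorem \ref{T1}.} Conditions $(c)$ and $(d)$ are equivalent by Proposition \ref{cap}. Condition $(d)$ is unchanged when $\nu$ is replaced by $k\nu$, so it implies $(b)$ by Proposition \ref{suff}. Clearly $(b)$ implies $(a)$.

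Assume $(a)$. Then $u=\K[k\nu]+\G[-g(u)]$, and $h_+(u^+)\le|g(u)|+|g(0)|\in L^1_\alpha$. Proposition \ref{nec} gives the statement on $\nu_+$ in $(d)$, and (\ref{sym}) gives the one on $\nu_-$. Uniqueness, monotonicity and (\ref{bounds}) are contained in Lemma \ref{comp}.\eop

The sign of $f$ plays no role in Proposition \ref{nec}. Hence, for nondecreasing $g$, condition $(c)$ is also necessary for the source problem $(-\Delta)^\alpha u=g(u)+k\frac{\partial^\alpha\nu}{\partial\vec n^\alpha}$ of \cite{CH}. We make no claim of sufficiency for that problem.

\section{Boundary behaviour and the reduced measure}

Replacing $\nu$ by $k\nu$, we may take $k=1$. Here we use that $(k\nu)^*=k\nu^*$. Indeed, by Proposition \ref{cap}, the two parts of $\nu^*$ arise from the unique splitting of $\nu_\pm$ into a measure vanishing on the $\capa_{h_\pm}$-null sets and a measure concentrated on such a set.

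\subsection{Pointwise attainment of the datum}

\noindent{\bf Proof of Theorem \ref{T2}$(i)$.} By (\ref{sym}) and Proposition \ref{cap}, it is enough to prove the limit $\mu$-a.e., where $\mu=1_F\nu_+$ is any restriction of $\nu_+$ with $\E_{h_+}(\mu)<\infty$. Put $A=2c_2/c_1$ and
$$\tau=\nu_-+(\nu_+-\mu)+\big(|g(0)|+|g(u)|+h_+(A\K[\mu])\big)\rho^\alpha dx .$$
This measure is bounded by Proposition \ref{wolff}, and $\tau\perp\mu$. Fix a point $z$ at which Lemma \ref{fatou}$(ii)$ holds. Write $D=D_r(z)$, $\Phi_\mu=\Phi_\mu(z,r)$ and $\Phi_\tau=\Phi_\tau(z,r)$, and let $x_r=z+\frac r2\vec n_z$ be the centre of $D$.

By (\ref{harn}) and (\ref{bounds}), uniformly in $D$ as $r\to0$,
\begin{equation}\label{up}
\K[\nu]=(1+o(1))\K[\mu],\qquad u\le(1+o(1))\K[\mu].
\end{equation}
In particular $\sup_Du\le2c_2\Phi_\mu\le A\inf_D\K[\mu]$ for small $r$. Therefore, by (\ref{Phi}),
$$\sup_Dg(u)^+\le|g(0)|+\inf_Dh_+(A\K[\mu])\le\frac{\tau(D)}{w(D)}\le Cr^{-2\alpha}\Phi_\tau .$$
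By (\ref{green}), $\int_DG(x_r,y)dy\le Cr^{2\alpha}$. For $y\in\Omega\setminus D$ we have $|x_r-y|\ge c(r+|y-z|)$, so $K(x_r,y)\le Cr^\alpha(r+|y-z|)^{-N}$ by (\ref{K}). Splitting the Green integral between $D$ and $\Omega\setminus D$ gives
$$\G[g(u)^+](x_r)\le C\Phi_\tau=o(\K[\mu](x_r)).$$
Hence $u(x_r)\ge\K[\nu](x_r)-o(\K[\mu](x_r))$. Together with (\ref{up}), this proves the claim.\eop

\subsection{The limit of the truncated problems}

\noindent{\bf Proof of Theorem \ref{T2}$(ii)$.} Let $\partial\Omega=P_+\cup P_-$ be a Hahn decomposition for $\nu$, and set
$$Z_\pm=P_\pm\cap\{W_{h_\pm}[\nu_\pm]=\infty\},\qquad\beta_\pm=1_{Z_\pm}\nu_\pm .$$
Then $\nu=\nu^*+\beta_+-\beta_-$ and $|\nu^*|(Z_\pm)=0$. By Proposition \ref{cap}, $\capa_{h_\pm}(Z_\pm)=0$. The measure $\nu^*$ satisfies $(c)$ because $W_h$ is monotone. By Proposition \ref{suff}, $v_n=U_n[\nu^*]$ converges to the solution $v$ with datum $\nu^*$. Lemma \ref{comp} gives
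$$U_n[\nu^*-\beta_-]\le U_n[\nu]\le U_n[\nu^*+\beta_+].$$
By (\ref{sym}), it remains to show that $V_n=U_n[\nu^*+\beta_+]$ tends to $v$ in $L^1(\Omega)$.

By Lemma \ref{comp}, $V_n\ge v_n$, and the nonnegative measures
$$\tau_n=(g_n(V_n)-g_n(v_n))\rho^\alpha dx$$
have mass at most $C\|\beta_+\|$. Each subsequence has a further subsequence along which $\tau_n$ converges weakly to a measure $\tau\ge0$ on $\bar\Omega$. By Lemma \ref{lin},
$$V_n=v_n+\K[\beta_+]-\K[\tau_n]\ \to\ V:=v+\K[\beta_+]-\K[\tau]\quad{\rm in}\ L^1(\Omega),$$
and $V\ge v$. By (\ref{bounds}), $V_n$ and $v_n$ are locally bounded in $\Omega$, uniformly in $n$. Hence $1_\Omega\tau=(g(V)-g(v))\rho^\alpha dx$. It follows that $g(V)\in L^1_\alpha$ and that $V$ is the solution with datum
$$\nu'=\nu^*+\beta_+-1_{\partial\Omega}\tau .$$
Theorem \ref{T1} gives $\nu'_+(Z_+)=0$, so $\nu'\le0=\nu^*$ on $Z_+$. Outside $Z_+$ we have $\nu'\le\nu^*$ because $\tau\ge0$. Thus $\nu'\le\nu^*$, and $V\le v$ by Lemma \ref{comp}. So $V=v$, and the whole sequence converges.

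Finally, let $\nu\ge0$ and let $\sigma\le\nu$ be good. Then $\sigma_+\le\nu$ and $\sigma_+(Z_+)=0$, whence $\sigma\le\nu^*$.\eop

\section{The critical and supercritical cases}

\noindent{\bf Proof of Theorem \ref{T3}.} $(i)$ For $a>0$, Tonelli's theorem gives
\begin{equation}\label{dim}
\int_0^1\Gamma_h(ar^{d+\alpha-N})r^{2\alpha-1}dr=\frac1{2\alpha}\int_1^\infty\frac{h(s)}{s^2}\min\Big\{1,\Big(\frac as\Big)^{p_d-1}\Big\}ds .
\end{equation}
This is finite if and only if $I_d(h)<\infty$.

For $\mu\in\M_+$, the set where $\limsup_{r\to0}r^{-d}\mu(B_r(z))=\infty$ is $\mathcal H^d$-null \cite[Theorem 6.9]{Ma}. So if $\mu\ll\mathcal H^d$, then for $\mu$-a.e.\ $z$ there is $a>0$ with $\mu(B_r(z))\le ar^d$ for all $r\in(0,1)$. When $I_d(h_+)<\infty$, (\ref{dim}) yields condition $(c)$.

Suppose instead that $I_d(h_+)=\infty$, and let $\Sigma$ be $d$-regular with associated measure $\omega$. By (\ref{dim}), $W_{h_+}[\omega]=\infty$ on $\Sigma$. So $\capa_{h_+}(\Sigma)=0$ by Proposition \ref{cap}, and $\nu_+(\Sigma)=0$ for every good $\nu$.

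$(ii)$ Condition (\ref{sub}) says that $I_0(h_+)+I_0(h_-)<\infty$. If it holds, then $W_{h_\pm}[\nu_\pm]$ is bounded for every $\nu$, by (\ref{dim}) with $d=0$. If it fails, then for each $z\in\partial\Omega$ one of $\pm\delta_z$ violates $(c)$. The second statement is $(i)$ with $d=N-1$ and $\Sigma=\partial\Omega$.

$(iii)$ The cases $p<p_0$ and $p\ge p_{N-1}$ follow from $(i)$, $(ii)$ and (\ref{sym}). Let $p_0\le p<p_{N-1}$ and $h(s)=h_\pm(s)=s^p$. Then $0<\gamma p'\le N-1$ and $\Gamma_h(t)=(t^{p-1}-1)^+/(p-1)$. Since $\gamma p=1+\alpha-(1-\alpha)p$, we have
$$(\alpha-N)(p-1)+2\alpha=-(N-1-\gamma p')(p-1).$$
Proposition \ref{wolff} therefore shows that $\E_h(\mu)<\infty$ if and only if
\begin{equation}\label{HW}
\int\int_0^1\Big(\frac{\mu(B_r(z))}{r^{N-1-\gamma p'}}\Big)^{p-1}\frac{dr}r\,d\mu(z)<\infty .
\end{equation}
This condition is preserved under restriction of $\mu$ and under bi-Lipschitz charts. By Wolff's inequality and the dual definition of capacity (\cite{HW}, \cite[Sections 2.5 and 4.5]{AH}), a Borel set $E\subset\R^{N-1}$ has $C_{\gamma,p'}(E)>0$ if and only if it is charged by a bounded measure $\mu\ge0$ satisfying (\ref{HW}). Thus $\capa_h$ and $C_{\gamma,p'}$ have the same null sets on $\partial\Omega$, and Theorem \ref{T1}$(d)$ completes the proof.\eop

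\end{document}
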